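\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\rOS}{\overline{\mathrm{OS}}}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}

\title[Koszul Orlik--Solomon algebras]{Koszul Orlik--Solomon algebras: irrational exponents, dependence on the characteristic, and hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

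\begin{abstract}
Supersolvable matroids have Koszul Orlik--Solomon algebras, and Le, Lowen and McCullough recently showed that the converse fails. We show that Koszulness is very far from supersolvability, already in rank three. The characteristic polynomial of a matroid with Koszul Orlik--Solomon algebra can have irrational roots, and we determine the possible polynomials up to translation. Koszulness depends on the characteristic of the field, and can be prescribed on any finite set of primes. The first nonlinear syzygy can occur arbitrarily late. Finally, deciding Koszulness over $\QQ$ is coNP-hard. So, unless $\mathrm{NP}=\mathrm{coNP}$, it is not characterized by the existence of any small and efficiently checkable structure.
\end{abstract}

\maketitle

\section{Introduction}

Let $\OS(M)$ be the Orlik--Solomon algebra of a simple matroid $M$ over a field $\kk$. We call $M$ \emph{Koszul over $\kk$} if $\OS(M)$ is a Koszul algebra. For the matroid of a complex hyperplane arrangement, Koszulness over $\QQ$ says that the complement is a rational $K(\pi,1)$ \cite{PY}. The basic problem is to characterize the Koszul matroids combinatorially.

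\subsection*{What was known}
A supersolvable matroid is Koszul over every field, because its Orlik--Solomon ideal has a quadratic Gr\"obner basis \cite{BZ,Pe,SY}. Its characteristic polynomial is $\chi_M(t)=\prod(t-e_i)$ with integer \emph{exponents} $e_i$ \cite{St}. Almousa, Reiner and Sundaram \cite{ARS} describe the Koszul dual in this case; its Hilbert series is $\prod(1-e_it)^{-1}$.

Shelton and Yuzvinsky \cite{SY} asked in 1997 whether Koszul implies supersolvable; see also \cite[Problem 2.2]{FR}. This holds for several classes, including hypersolvable, graphic and Dirichlet arrangements \cite{JP,SS,Lu}. In September 2026, Le, Lowen and McCullough \cite{LLM} gave counterexamples, realizable over $\QQ$, in every rank at least three.

Their examples are built from supersolvable matroids by complete principal truncations along modular flats and by generalized parallel connections. By the product formulas in \cite{Br}, these operations keep the roots of $\chi_M$ integral. It thus remained possible that Koszul matroids always have integer exponents, and that they are characterized, independently of the field, by some relaxation of supersolvability.

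\subsection*{New results}
To our knowledge, none of the following phenomena was known for Orlik--Solomon algebras.

\begin{maintheorem}\label{A}
Let $Q\in\ZZ[t]$ be a monic quadratic polynomial with real roots. For every sufficiently large integer $n$ there is a simple matroid $M$ of rank three, Koszul over every field, with
\[\chi_M(t)=(t-1)\,Q(t-n).\]
There is also a matroid on $12$ points, Koszul over every field, with $\chi_M(t)=(t-1)(t^2-11t+29)$.
\end{maintheorem}

Real roots are necessary (Lemma \ref{crit}). So Theorem \ref{A} determines the polynomials $\chi_M(t)/(t-1)$ of Koszul matroids of rank three up to translation. Every real quadratic field occurs as a splitting field.

\begin{maintheorem}\label{B}
Let $S$ and $T$ be disjoint finite sets of primes. There is a simple matroid of rank three that is Koszul in characteristic $0$ and in every characteristic in $S$, and is not Koszul in any characteristic in $T$.
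\end{maintheorem}

\begin{maintheorem}\label{C}
From a finite simple graph $\Gamma$ with at least one edge one can construct, in polynomial time, a simple matroid $M_\Gamma$ of rank three such that
\[M_\Gamma\text{ is Koszul over }\QQ\iff\Gamma\text{ is not $3$-colourable}.\]
Hence it is coNP-hard to decide whether a matroid of rank three, given by its list of lines, is Koszul over $\QQ$.
\end{maintheorem}

A matroid of rank three is supersolvable exactly when some line meets all the others, which is easy to test. Now suppose Koszulness were equivalent to the existence of some structure of polynomial size that can be checked in polynomial time, such as a flag, an ordering, a partition or a short construction sequence. Theorem \ref{C} would then give $\mathrm{NP}=\mathrm{coNP}$.

\begin{maintheorem}\label{D}
For every $d$ there is a simple matroid $M$ of rank three such that, over $\QQ$, the algebra $\OS(M)$ is quadratic and the minimal free resolution of its residue field is linear for $d$ steps, but $\OS(M)$ is not Koszul.
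\end{maintheorem}

For commutative algebras this phenomenon is due to Roos \cite{Ro}.

These are theorems about matroids. Our examples with irrational exponents, and those in Theorems \ref{B}--\ref{D}, are not realizable over $\CC$. We do not settle the corresponding questions for complex arrangements.

\subsection*{Method}
We study matroids in which one line meets every other line except a single two-point line. For these, Koszulness is controlled by the equalizer of two homomorphisms from a free Lie algebra (Theorem \ref{sep}). When the matroid is built from permutations, the equalizer is controlled by the eigenvalues of an explicit linear operator (Proposition \ref{perm}). We then choose permutations so that these eigenvalues encode arithmetic or graph colourings.

The numerical criterion in Section \ref{s:crit} is the Golod--Shafarevich argument, as in Anick's theory of strongly free sets \cite{An}. Theorem \ref{add} is an analogue of Terao's addition theorem for free arrangements \cite{Te}. Proving injectivity by nilpotence modulo a prime is in the spirit of Deligne \cite{De}.

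\subsection*{Conventions}
For a finite set $Y$, let $F(Y)$ be the free Lie algebra on $Y$ over $\kk$, and let $U(Y)=\kk\langle Y\rangle$ be its enveloping algebra. We write $H_W(t)$ for the Hilbert series of a graded space $W$. Degree bounds $m$ may be infinite. We use the Poincar\'e--Birkhoff--Witt (PBW) theorem and two standard facts, valid over any field.
\begin{itemize}
\item[(F1)] \emph{Lazard elimination} \cite[Ch.~II, \S2.9]{Bo}. The ideal $I$ generated by $Y'$ in $F(Y\sqcup Y')$ is the free Lie algebra on $U(Y)\otimes\kk Y'$, embedded by $\xi\otimes y'\mapsto\ad(\xi)y'$. Moreover $F(Y\sqcup Y')=I\rtimes F(Y)$.
\item[(F2)] Let $J$ be a free Lie algebra on a positively graded space that is finite-dimensional in each degree. Homogeneous elements that are linearly independent modulo $[J,J]$ are part of a free generating set of $J$.
\end{itemize}

\section{A numerical criterion}\label{s:crit}

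A simple matroid of rank three is a finite set of points with a family of at least two \emph{lines}. Each line has at least two points, and any two points lie on exactly one line.

Let $M$ be a simple matroid of rank at most three on $E\sqcup\{\infty\}$. For $L\subseteq E$ put $x_L=\sum_{e\in L}e\in V:=\kk E$. The (reduced) \emph{holonomy Lie algebra} \cite{Ko} is
\[\h(M)=F(E)\big/\big([x_L,e]\ :\ L\text{ a line},\ \infty\notin L,\ e\in L\big).\]
If $M'$ is obtained by deleting points of $E$, then sending these points to $0$ gives a surjection $\h(M)\to\h(M')$.

Let $R\subseteq V\otimes V$ be the span of the relations, and let $U=T(V)/(R)$ be the enveloping algebra of $\h(M)$. Put
\[v=|E|,\qquad r=\dim R=\sum_{L\not\ni\infty}(|L|-1),\qquad P(t)=1-vt+rt^2 .\]
In rank three, $\chi_M(t)=(t-1)(t^2-vt+r)$. Define $K=K(M)$ by the standard exact sequence
\begin{equation}\label{res}
0\to K\to U\otimes R\to U\otimes V\to U\to\kk\to0 .
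\end{equation}
Taking Hilbert series gives $H_U\,P=1+H_K$.

\begin{lemma}\label{crit}\leavevmode
\begin{enumerate}
\item $M$ is Koszul if and only if $K=0$.
\item If $K$ vanishes in degrees $\le m$, where $m\ge3$, then $\OS(M)$ is quadratic and $\Tor_i^{\OS(M)}(\kk,\kk)$ is concentrated in degree $i$ for all $i\le m/2$.
\item If $H_U\le 1/P$ coefficientwise in degrees $\le m$, then $K$ vanishes in degrees $\le m$.
\item Koszulness depends only on the characteristic of $\kk$. If $M$ is Koszul in some characteristic, then it is Koszul in characteristic $0$, and $v^2\ge4r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_i$ be the generator of $\OS(M)$ attached to the point $i$. The defining relations are the elements
\[\partial(\eta_{i_1}\cdots\eta_{i_k})=(\eta_{i_2}-\eta_{i_1})\cdots(\eta_{i_k}-\eta_{i_1})\]
for the circuits $\{i_1,\dots,i_k\}$. They involve only differences of generators. So $\OS(M)$ is the graded tensor product of the exterior algebra on $\eta_\infty$ with $\rOS:=\OS(M)/(\eta_\infty)$. By the K\"unneth formula it suffices to prove (1) and (2) for $\rOS$. Since $\OS(M)_4=0$, we have $\rOS_3=0$.

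The quadratic relations of $\rOS$, as a quotient of an exterior algebra, are $\eta_i\eta_j$ for $i,j$ collinear with $\infty$, and $\eta_i\eta_j+\eta_j\eta_k+\eta_k\eta_i$ for $i,j,k$ on a line missing $\infty$. The alternating tensors annihilated by these relations are exactly the elements of $R$. Hence there is a surjection $U^!\to\rOS$ from the quadratic dual of $U$, bijective in degrees $\le2$, and $H_{\rOS}(t)=P(-t)$.

If $\rOS$ is Koszul, then $U$ is its Koszul dual. So $H_UP=1$ and $K=0$.

Suppose $K$ vanishes in degrees $\le m$, with $m\ge3$. By \eqref{res}, $\Ext_U^{i,j}(\kk,\kk)=0$ for $i<j\le m$, and $U^!_3=\Ext_U^{3,3}(\kk,\kk)=0$. Thus $\rOS=U^!$. For a quadratic algebra, the condition ``$\Ext^{i,j}(\kk,\kk)=0$ for $i<j\le m$'' passes to the quadratic dual. Indeed, it is equivalent to distributivity of the lattices generated by the relation subspaces in degrees $\le m$ \cite[Ch.~2, Theorem 4.1]{PP}, and this is preserved by taking annihilators. Finally, since $\rOS_3=0$, the bar complex shows that $\Ext^{i,j}_{\rOS}(\kk,\kk)=0$ for $j>2i$. This proves (2), and with $m=\infty$ it completes (1).

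For (3), note that the first nonzero coefficient of $H_U-1/P=H_K/P$ is the first nonzero coefficient of $H_K$, which is positive.

For (4), the relations are defined over $\ZZ$. So $\dim U_j$ depends only on the characteristic and is smallest in characteristic $0$. Now apply (1) and (3). If $v^2<4r$, the coefficients of $1/P$ are $r^{j/2}\sin((j+1)\vartheta)/\sin\vartheta$ for some $0<\vartheta<\pi$. Some of these are negative, so $H_U\neq1/P$.
\end{proof}

\section{An addition theorem}

Let $y\in E$. The \emph{pencil} of $y$ is the family of elements $x_{L\setminus y}\in\h(M\setminus y)$, where $L$ runs over the lines that contain $y$ and miss $\infty$. The pencil is \emph{free through degree $m$} if the natural map from the free Lie algebra on this family to $\h(M\setminus y)$ is injective in degrees $\le m$. For $m=\infty$ we say that it is \emph{free}.

\begin{theorem}\label{add}
Suppose that $M\setminus y$ is Koszul and that the pencil of $y$ is free through degree $m$. Then $K(M)$ vanishes in degrees $\le m$. In particular, if the pencil is free, then $M$ is Koszul.
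\end{theorem}

\begin{proof}
Use primes for the objects attached to $M\setminus y$, and let $w$ be the size of the pencil. Then $P=P'-t+wt^2$ and $H_{U'}=1/P'$.

Filter $U$ by the powers of the ideal $(y)$. The associated graded algebra satisfies the part of lowest $y$-degree of each defining relation. These parts are the relations of $U'$, together with the relations saying that $y$ commutes with its pencil. Let $U^0$ be the algebra they define. Then $H_U\le H_{U^0}$.

Let $W\subseteq U'$ be the subalgebra generated by the pencil. By PBW, it is the enveloping algebra of the Lie subalgebra generated by the pencil, and there is a graded subspace $C$ for which multiplication $C\otimes W\to U'$ is bijective. Through degree $m$ we have $H_W=1/(1-wt)$, and hence $H_C=(1-wt)/P'$.

In $U^0$ the element $y$ commutes with $W$. Moving factors from $W$ to the right shows that $U^0=\sum_{k\ge0}(Cy)^kU'$. Therefore, through degree $m$,
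\[H_U\le\frac{H_{U'}}{1-tH_C}=\frac1{P'-t(1-wt)}=\frac1P .\]
Now apply Lemma \ref{crit}(3).
\end{proof}

\section{Matroids with one skew line}

A \emph{system} consists of:
\begin{itemize}
\item a finite set $X\sqcup\{\infty\}$ of \emph{colours}, with $X\ne\emptyset$;
\item a finite set of \emph{strands}, two of which are called $y$ and $z$;
\item a colour for each unordered pair of distinct strands \emph{except} $\{y,z\}$.
\end{itemize}
We require that the pairs of each colour $p$ form a disjoint union of complete graphs. Their vertex sets, including singletons, are the \emph{$p$-blocks}. They partition the strands.

A system defines a simple matroid $M$ of rank three whose points are the colours and the strands. Its lines are $X\cup\{\infty\}$, the pair $\{y,z\}$, and the sets $\{p\}\cup Y$ where $p$ is a colour and $Y$ is a $p$-block. Thus $X\cup\{\infty\}$ meets every line except $\{y,z\}$.

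For $p\in X$ and a strand $s$, let $N_p(s)$ be the sum of the other strands in the $p$-block of $s$. Then $\h(M)$ has the defining relations
\begin{equation}\label{rel}
[p+N_p(s),s]=0\quad(p\in X,\ s\text{ a strand}),\qquad [y,z]=0 .
\end{equation}

Let $Z$ be a set of strands not containing both $y$ and $z$, and delete all other strands. By \eqref{rel}, the resulting matroid has holonomy Lie algebra
\[\g_Z=F(Z)\rtimes F(X),\qquad [p,s]=-[N_p(s),s],\]
where deleted strands are set to zero. Its enveloping algebra has Hilbert series $1/((1-|X|t)(1-|Z|t))=1/P$, so this matroid is Koszul. In particular, $M\setminus y$ is Koszul.

Let $Z_0$ be the set of all strands other than $y$ and $z$, and put $\g=\g_{Z_0}$. Define Lie homomorphisms
\[\tilde\rho_y,\tilde\rho_z\colon F(X)\to\h(M),\qquad\tilde\rho_y(p)=p+N_p(y),\quad\tilde\rho_z(p)=p+N_p(z).\]
Let $\rho_y,\rho_z\colon F(X)\to\g$ be their composites with $\h(M)\to\g$. Both are sections of the projection $\g\to F(X)$. Their \emph{equalizer} is the graded subalgebra
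\[\Eq(M)=\{f\in F(X):\rho_y(f)=\rho_z(f)\}.\]
Deleting strands of $Z_0$ can only enlarge the equalizer.

\begin{theorem}\label{sep}
Let $M$ be the matroid of a system.
\begin{enumerate}
\item If $\Eq(M)$ vanishes in degrees $\le m$, then the pencil of $y$ is free through degree $m$, and $K(M)$ vanishes in degrees $\le m$. In particular, if $\Eq(M)=0$, then $M$ is Koszul.
\item If $\tilde\rho_y(f)=\tilde\rho_z(f)$ for some nonzero $f\in F(X)$, then $M$ is not Koszul.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The pencil of $y$ consists of $z$ and the elements $p+N_p(y)$. So we study the map
\[\Psi\colon F(X\sqcup\{z\})\to\h(M\setminus y)=F(Z_0\sqcup\{z\})\rtimes F(X),\qquad p\mapsto p+N_p(y),\quad z\mapsto z.\]
Projecting to $F(X)$ shows that $\ker\Psi$ lies in the ideal $I$ generated by $z$. Also $\Psi(I)$ lies in the kernel $J$ of $\h(M\setminus y)\to\g$, which is the ideal generated by $z$ in $F(Z_0\sqcup\{z\})$. By (F1), $I$ is free on $\ad(U(X))z$ and $J$ is free on $\ad(U(Z_0))z$.

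The $\g$-module $J/[J,J]$ is therefore free over $U(Z_0)$ on the class of $z$. By \eqref{rel}, this class is killed by $\rho_z(X)$. Since $U(\g)=U(Z_0)\otimes\rho_z(U(X))$, we obtain
\[J/[J,J]\cong U(\g)/U(\g)\rho_z(X).\]
Under this isomorphism, the map $I/[I,I]\to J/[J,J]$ induced by $\Psi$ becomes
\begin{equation}\label{ab}
U(X)\to U(\g)/U(\g)\rho_z(X),\qquad\xi\mapsto\rho_y(\xi).
\end{equation}

Since $\rho_y$ and $\rho_z$ are sections, their images intersect in $\rho_y(\Eq(M))$. This is zero in degrees $\le m$. So in these degrees we can choose an ordered homogeneous basis of $\g$ that ends with a basis of $\rho_y(F(X))$ followed by a basis of $\rho_z(F(X))$. By PBW, the map \eqref{ab} is injective in degrees $\le m$. By (F2), so is $\Psi$. Theorem \ref{add} gives the remaining assertions.

(2) By \eqref{rel}, the element $\tilde\rho_y(f)=\tilde\rho_z(f)$ commutes with both $y$ and $z$. It projects to $f\neq0$ in $F(X)$, while $y$ and $z$ project to $0$. So these three elements span a three-dimensional abelian subalgebra $\mathfrak a\subseteq\h(M)$. If $K=0$, then by PBW the sequence \eqref{res} is a free $U(\mathfrak a)$-resolution of $\kk$ of length two. This contradicts $\Tor_3^{U(\mathfrak a)}(\kk,\kk)=\bigwedge^3\mathfrak a\neq0$.
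\end{proof}

\section{Systems built from permutations}

A \emph{permutation system} is a system with $X=A\sqcup\Lambda$ and $Z_0=B\sqcup D$, where $B=\{b_a:a\in A\}$ and $\Lambda=\{\lambda_d:d\in D\}$, such that:
\begin{itemize}
\item[(P1)] all pairs in $B\cup\{z\}$ have colour $\infty$;
\item[(P2)] $\{y,b_a\}$ has colour $a$, and for each $d\in D$ there is a permutation $\tau_d$ of $A$ such that $\{d,b_{\tau_d(a)}\}$ has colour $a$;
\item[(P3)] $\{z,d\}$ has colour $\lambda_d$, and no pair in $D$ has its colour in $\Lambda$.
\end{itemize}
It follows that, for $\lambda\in\Lambda$, the sum $N_\lambda(y)$ is either zero or a single strand of $D$.

Extend $\tau_d$ to an automorphism of the Hopf algebra $U(A)$, in which the elements of $A$ are primitive. Write $\iota$ for the antipode and $\xi\mapsto\sum\xi_{(1)}\otimes\xi_{(2)}$ for the coproduct. Define a degree-preserving linear map
\[\theta_d\colon U(A)\to U(A),\qquad\theta_d(\xi)=\sum\xi_{(1)}\,\tau_d^{-1}\iota(\xi_{(2)}).\]
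For $x_1,\dots,x_k\in F(A)$, expanding the coproduct gives
\[\theta_d(x_1\cdots x_k)\equiv\prod_{i=1}^k(x_i-\tau_d^{-1}x_i)\]
modulo products of fewer than $k$ Lie elements. In other words:
\begin{equation}\label{sym}
\theta_d\text{ preserves the PBW filtration and induces }\Sym(1-\tau_d^{-1})\text{ on }\Sym(F(A)).
\end{equation}

Let $I\subseteq F(X)$ be the ideal generated by $\Lambda$. By (F1) it is free on $U(A)\otimes\kk\Lambda$. Let $\Phi$ be the Lie endomorphism of $I$ given on generators by
\[\Phi(\xi\otimes\lambda)=\begin{cases}\theta_d(\xi)\otimes\lambda_d&\text{if }N_\lambda(y)=d,\\0&\text{if }N_\lambda(y)=0.\end{cases}\]
Give the elements of $A\cup B$ \emph{weight} $0$, and those of $\Lambda\cup D$ weight $1$.

\begin{prop}\label{perm}
Let $M$ come from a permutation system, and let $0\ne f\in\Eq(M)$. Then the nonzero component $f_0$ of $f$ of lowest weight lies in $I$ and satisfies $\Phi(f_0)=f_0$.
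\end{prop}

\begin{proof}
No pair in $B\cup D$ has its colour in $\Lambda$, so $\Lambda$ acts by zero on $F(B\sqcup D)$. A colour $a\in A$ acts as the sum of a derivation that raises weight and the weight-preserving derivation
\[\partial_a(b)=0\quad(b\in B),\qquad\partial_a(d)=-[b_{\tau_d(a)},d]\quad(d\in D).\]
Let $\g^0=F(B\sqcup D)\rtimes F(X)$ be the semidirect product in which $a$ acts by $\partial_a$ and $\Lambda$ acts by zero. Discarding the terms that raise weight in $\rho_y$ and $\rho_z$ gives homomorphisms $F(X)\to\g^0$:
\[\rho^0_y(a)=a+b_a,\quad\rho^0_y(\lambda)=\lambda+N_\lambda(y),\qquad\rho^0_z(a)=a,\quad\rho^0_z(\lambda_d)=\lambda_d+d .\]
Comparing the terms of lowest weight in $\rho_y(f)=\rho_z(f)$ gives $\rho^0_y(f_0)=\rho^0_z(f_0)$.

In $\g^0$ the sets $A$ and $B$ commute. If $f_0$ had weight $0$, then $\rho^0_y(f_0)-\rho^0_z(f_0)$ would be the copy of $f_0$ in $F(B)$, which is nonzero. Hence $f_0\in I$.

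The ideal $I$ commutes with $F(B\sqcup D)$. So on $I$ we have $\rho^0_y=\mathrm{id}+\varphi_y$ and $\rho^0_z=\mathrm{id}+\varphi_z$, where $\varphi_y,\varphi_z\colon I\to F(B\sqcup D)$ are the Lie homomorphisms with
\[\varphi_y(\xi\otimes\lambda)=\ad(\rho_y^0\xi)\,N_\lambda(y),\qquad\varphi_z(\xi\otimes\lambda_d)=\ad(\xi)\,d .\]

Identify $U(B)$ with $U(A)$ by $b_a\leftrightarrow a$. By (F1), the ideal of $F(B\sqcup D)$ generated by $D$ is free on $U(A)\otimes\kk D$. On this generating space, $b_a$ acts by $\xi\otimes d\mapsto a\xi\otimes d$, and $a$ acts by $\xi\otimes d\mapsto-\xi\tau_d(a)\otimes d$. Consequently
\[\varphi_z(\xi\otimes\lambda_d)=\tau_d\iota(\xi)\otimes d,\qquad\varphi_y(\xi\otimes\lambda)=\sum\xi_{(1)}\,\tau_d\iota(\xi_{(2)})\otimes d\quad\text{if }N_\lambda(y)=d .\]
Thus $\varphi_z$ is an isomorphism onto that ideal. Since $\iota$ is an involutive anti-automorphism and $U(A)$ is cocommutative, $\varphi_z^{-1}\varphi_y=\Phi$. The result follows from $\varphi_y(f_0)=\varphi_z(f_0)$.
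\end{proof}

We will produce permutations with the following lemma.

\begin{lemma}\label{hall}
Suppose we are given $k$ permutations of a set $\Omega$ and an injection $\Omega_0\to\Omega$, where $\Omega_0\subseteq\Omega$ and $|\Omega|\ge2k+|\Omega_0|$. Then the injection extends to a permutation of $\Omega$ that differs from each of the $k$ permutations at every point outside $\Omega_0$. Such an extension can be found in polynomial time.
\end{lemma}

\begin{proof}
We need a perfect matching in a bipartite graph with $n=|\Omega|-|\Omega_0|$ vertices on each side and minimum degree at least $n-k\ge n/2$. Hall's condition holds in such a graph, and a perfect matching can be computed in polynomial time.
\end{proof}

\section{Proof of Theorem \ref{A}}

Translate $Q$ by an integer so that its smaller root lies in $(0,1]$. The two roots are either equal integers or differ by at least $1$, so the larger root is at least $1$. Thus $Q(0)>0\ge Q(1)$, which means
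\[Q(t)=t^2-\alpha t+\delta\qquad\text{with }1\le\delta<\alpha .\]

Let $n\ge2\alpha$. By Lemma \ref{hall} we can successively choose permutations $\pi_0=\mathrm{id},\pi_1,\dots,\pi_{\alpha-1}$ of $\{1,\dots,n\}$ such that $\pi_i(i)=i=\pi_0(i)$ for $1\le i\le\delta$, and no two of them agree at a point in any other case.

Let $M$ have the points $\infty$, $a_1,\dots,a_n$, $b_1,\dots,b_n$, $y_0,\dots,y_{\alpha-1}$. Its lines are:
\begin{itemize}
\item $\{\infty,a_1,\dots,a_n\}$, $\{\infty,b_1,\dots,b_n\}$ and $\{\infty,y_0,\dots,y_{\alpha-1}\}$;
\item $\{a_j,b_{\pi_i(j)},y_i\}$ for all $i$ and $j$, except when $1\le i=j\le\delta$;
\item all pairs not contained in one of these sets.
\end{itemize}
There are $\alpha n-\delta$ triples. The two-point lines are $n^2-\alpha n+\delta$ pairs $\{a_j,b_k\}$ and the $2\delta$ pairs $\{y_i,a_i\},\{y_i,b_i\}$ with $1\le i\le\delta$. Hence $v=2n+\alpha$ and $r=n^2+\alpha n+\delta$. This gives $\chi_M(t)=(t-1)Q(t-n)$.

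The matroid $M\setminus\{y_1,\dots,y_\delta\}$ is supersolvable, because $\{\infty,a_1,\dots,a_n\}$ meets each of its lines. So it is Koszul. We add $y_1,\dots,y_\delta$ back one at a time. By Theorem \ref{add}, it suffices to show that the pencil of $y_i$ is free when $y_i$ is added. This pencil consists of $a_i$, $b_i$ and the elements $a_j+b_{\pi_i(j)}$ with $j\ne i$.

A family is free if its image in some quotient is free. So we may delete all the points $y_k$ other than $y_0$ and $y_i$. What remains is the matroid of a permutation system with
\[y=y_i,\quad z=b_i,\quad A=\{a_j:j\ne i\},\quad B=\{b_j:j\ne i\},\quad\Lambda=\{a_i\},\quad D=\{y_0\}.\]
Here $N_{a_i}(y)=0$, so $\Phi=0$. By Proposition \ref{perm} the equalizer is zero, and by Theorem \ref{sep}(1) the pencil is free. Hence $M$ is Koszul over every field.

The bound $n\ge2\alpha$ was used only to find the permutations. For the example on $12$ points take $n=4$, $\alpha=3$, $\delta=1$, and the cycles $\pi_1=(2\,3\,4)$ and $\pi_2=(1\,2\,4\,3)$. Then $v=11$ and $r=29$. \qed

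\section{A matroid that tests characters}\label{s:test}

Fix the following data:
\begin{itemize}
\item a finite abelian group $G$ and elements $g_i\in G$ indexed by $i\in\ZZ/c$, where $c\ge2$;
\item quotient groups $G_1,\dots,G_q$ of $G$, where $q\ge1$, in each of which the $c+1$ elements $0,g_0,\dots,g_{c-1}$ have distinct images.
\end{itemize}
We regard characters $G_j\to\kk^\times$ as characters of $G$. For a character $\psi$ of $G$, put
\[\varepsilon(\psi)=\prod_{i\in\ZZ/c}\bigl(1-\psi(g_i)\bigr).\]

\subsection*{The permutations}
Let $A=A_0\sqcup A_1\sqcup\dots\sqcup A_q$, where
\[A_0=G_1\times\{1,2,3,4\},\qquad A_j=G_j\times\ZZ/3\quad(1\le j\le q).\]
The group $G$ acts on $A$ by translating first coordinates. Introduce a set of symbols
\[\Sigma=\{y,u,u'\}\cup\{s_i:i\in\ZZ/c\}.\]
To each $s\in\Sigma$ we attach a permutation $\tau_s$ of $A$ that preserves every $A_j$.

Let $\tau_y$ be the identity, and let $\tau_{s_i}$ be translation by $g_i$. On $A_j$ with $j\ge1$, let $\tau_u$ add $1$ and let $\tau_{u'}$ add $2$ to the second coordinate. On $A_0$ choose $\tau_u$, and then $\tau_{u'}$, so that:
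\begin{itemize}
\item $\tau_u$ agrees with each $\tau_{s_i}$, $i\ne0$, at exactly one point, and agrees nowhere with $\tau_y$ or $\tau_{s_0}$;
\item $\tau_{u'}$ agrees with $\tau_y$ at exactly one point, and agrees nowhere with $\tau_u$ or any $\tau_{s_i}$.
\end{itemize}
This is possible because $|A_0|\ge4c+4$. Choose the points of agreement greedily, with distinct arguments and distinct values, and apply Lemma \ref{hall}.

\subsection*{The system}
The strands are $\Sigma\sqcup\{z\}\sqcup B$, where $B=\{b_a:a\in A\}$. The colours are $\infty$ and
\[X=A\sqcup\{\lambda_i:i\in\ZZ/c\}\sqcup\{\mu\}.\]
The blocks are listed below. A strand that is not listed for a colour forms a singleton block.
\[
\begin{array}{c|l}
\text{colour}&\text{blocks}\\ \hline
\infty&B\cup\{z\},\quad\{u',s_0,\dots,s_{c-1}\}\\
a\in A&\{b_{a'}\}\cup\{s\in\Sigma:\tau_s(a)=a'\},\quad\text{one for each }a'\in A\\
\lambda_0&\{y,u,s_0\},\quad\{z,s_{c-1}\}\\
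\lambda_i\ (i\ne0)&\{y,s_i\},\quad\{z,s_{i-1}\}\\
\mu&\{z,u,u'\}
\end{array}
\]
The colours in $A$ cover exactly once each pair between $B$ and $\Sigma$, the pair $\{y,u'\}$, and the pairs $\{u,s_i\}$ with $i\neq0$. The other rows cover exactly once each remaining pair except $\{y,z\}$. So this is a system. Its matroid $M$ has $2|A|+2c+6$ points.

\begin{theorem}\label{test}
Let $M$ be the matroid just constructed.
\begin{enumerate}
\item If there are characters $\psi_j\colon G_j\to\kk^\times$ with $\varepsilon(\psi_1\cdots\psi_q)=1$, then $M$ is not Koszul over $\kk$.
\item If $\kk$ has characteristic $p>0$ and some $g_i$ has order $p$, then $M$ is Koszul over $\kk$.
\item Let $\kk=\CC$. Suppose that $\varepsilon(\psi)=0$ or $|\varepsilon(\psi)|>1$ whenever $\psi$ is a product of at most $m$ characters of the groups $G_j$, repetitions allowed. Then $K(M)$ vanishes in degrees $\le m$.
\end{enumerate}
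\end{theorem}

\begin{proof}[Proof of (1)]
We compute in $\h(M)$. For $1\le j\le q$, regard $\psi_j$ as a function on $A_j$ through the first coordinate, and put
\[w_j=\sum_{a\in A_j}\psi_j(a)\,a,\qquad\beta_j=\sum_{a\in A_j}\psi_j(a)\,b_a .\]
Let $w=[w_1,[w_2,\dots,w_q]]$ and $\beta=[\beta_1,[\beta_2,\dots,\beta_q]]$ be the iterated brackets. For $q=1$ these are $w_1$ and $\beta_1$.

Let $a\in A_j$ and $a'\in A_{j'}$ with $j\ne j'$. Then $\{b_{a'}\}$ is an $a$-block, so $[a,b_{a'}]=0$. Thus $[w_j,\beta_{j'}]=0$ for $j\ne j'$. Each index occurs only once in the iterated bracket. So induction on its length gives, for all scalars $t_j$,
\begin{equation}\label{multi}
[w_1+t_1\beta_1,[w_2+t_2\beta_2,\dots,w_q+t_q\beta_q]]=w+t_1\cdots t_q\,\beta .
\end{equation}

For $a\notin A_0$ the points $\tau_s(a)$, $s\in\Sigma$, are distinct, so $N_a(s)=b_{\tau_s(a)}$. Hence $\tilde\rho_y(w_j)=w_j+\beta_j$, while $\tilde\rho_z(w_j)=w_j$. By \eqref{rel}, $u$ commutes with $w_j+\beta_j$, and $s_i$ commutes with $w_j+\psi_j(g_i)^{-1}\beta_j$. Put $\gamma_i=(\psi_1\cdots\psi_q)(g_i)$. Then \eqref{multi} gives
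\[\tilde\rho_y(w)=w+\beta,\qquad\tilde\rho_z(w)=w,\qquad[w+\beta,u]=0,\qquad[w,s_i]=-\gamma_i^{-1}[\beta,s_i].\]
Each $\lambda_i$ commutes with $B$, and hence with $\beta$. Therefore, for every $i\in\ZZ/c$,
\begin{align*}
\tilde\rho_y([w,\lambda_i])&=[w,\lambda_i]+(1-\gamma_i^{-1})[\beta,s_i],\\
\tilde\rho_z([w,\lambda_{i+1}])&=[w,\lambda_{i+1}]-\gamma_i^{-1}[\beta,s_i].
\end{align*}

Since $\prod_i(1-\gamma_i)=1$, there are scalars $\kappa_i$, indexed by $\ZZ/c$, with $\kappa_0=1$ and $\kappa_{i+1}=(1-\gamma_i)\kappa_i$. Let $f=[w,\sum_i\kappa_i\lambda_i]\in F(X)$. This is an iterated bracket of linearly independent elements of degree one, so $f\ne0$. Finally,
\[\tilde\rho_y(f)-\tilde\rho_z(f)=\sum_i\gamma_i^{-1}\bigl(\kappa_{i+1}-(1-\gamma_i)\kappa_i\bigr)[\beta,s_i]=0 .\]
Theorem \ref{sep}(2) shows that $M$ is not Koszul.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
In case (2) put $m=\infty$. By Theorem \ref{sep}(1) it suffices to show that $\Eq(M)$ vanishes in degrees $\le m$. Suppose that $0\ne f\in\Eq(M)$ is homogeneous of degree $n\le m$.

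\emph{Step 1: $f$ lies in $F(\lambda_0,\dots,\lambda_{c-1})$.}
Deleting $u$ leaves a permutation system with
\[D=\{s_0,\dots,s_{c-1},u'\},\qquad\lambda_{s_i}=\lambda_{i+1},\qquad\lambda_{u'}=\mu .\]
The element $f$ lies in its equalizer. By Proposition \ref{perm}, the lowest-weight component $f_0$ lies in $I$ and is fixed by $\Phi$, where
\[\Phi(\xi\otimes\lambda_i)=\theta_{s_i}(\xi)\otimes\lambda_{i+1},\qquad\Phi(\xi\otimes\mu)=0 .\]

The generators of $I$ of degree $\le n$ span $V_0\oplus V_+$, where
\[V_0=\bigoplus_i\kk\lambda_i,\qquad V_+=\bigoplus_i\bigoplus_{1\le k<n}\bigl(U(A)_k\otimes\lambda_i\bigr)\ \oplus\bigoplus_{0\le k<n}\bigl(U(A)_k\otimes\mu\bigr).\]
The map $\Phi^c$ is the identity on $V_0$ and is zero on $U(A)\otimes\mu$. On $U(A)_k\otimes\lambda_i$ it acts by the product of $\theta_{s_0},\dots,\theta_{s_{c-1}}$ in some order. The permutations $\tau_{s_i}$ commute. So by \eqref{sym} this product induces $\Sym(\Pi)$ on the associated graded space of the PBW filtration, where
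\[\Pi=\prod_{i\in\ZZ/c}(1-\tau_{s_i}^{-1})\colon F(A)\to F(A).\]
It follows that each eigenvalue of $\Phi^c$ on $V_+$ is either zero or a nonempty product of eigenvalues of $\Pi$ on the spaces $F(A)_k$ with $k<n$.

In case (2), one of the commuting factors of $\Pi$ satisfies $(1-\tau^{-1})^p=1-\tau^{-p}=0$. So all these eigenvalues are zero.

In case (3), the $G$-module $F(A)_k\subseteq(\CC A)^{\otimes k}$ is a sum of characters, each of which is a product of $k$ characters of the groups $G_j$. The inverse of such a product is another one. So the eigenvalues of $\Pi$ are among the numbers $\varepsilon(\psi)$ in the hypothesis. Each eigenvalue of $\Phi^c$ on $V_+$ is therefore zero or has absolute value greater than $1$.

Regard $f_0$ as an element of the tensor algebra on $V_0\oplus V_+$. This algebra is a direct sum of $\Phi^c$-stable tensor products of copies of $V_0$ and $V_+$. In both cases, $1$ is not an eigenvalue of $\Phi^c$ on any summand with a factor $V_+$. Hence $f_0\in F(\lambda_0,\dots,\lambda_{c-1})$. In particular $f_0$ has weight $n$. This is the largest possible weight in degree $n$, so $f=f_0$.

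\emph{Step 2: $f=0$.}
Now map $\g$ onto $\g_Z$, where $Z=\{u,s_1,\dots,s_{c-1}\}$. No pair in $Z$ has a colour $\lambda_i$, so the $\lambda_i$ commute with $F(Z)$. The equation $\rho_y(f)=\rho_z(f)$ therefore gives
\[f(u,s_1,s_2,\dots,s_{c-1})=f(s_{c-1},0,s_1,\dots,s_{c-2})\qquad\text{in }F(Z).\]
The left side is a copy of $f$. The equation says that it is fixed by the substitution
\[u\mapsto s_{c-1}\mapsto s_{c-2}\mapsto\dots\mapsto s_1\mapsto0 .\]
This substitution is nilpotent, so $f=0$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{B}, \ref{C} and \ref{D}}

\begin{proof}[Proof of Theorem \ref{B}]
Enlarge $S$ by a prime outside $T$ if necessary, so that $S\neq\emptyset$. Let $n$ be the product of the primes in $S$. Choose $e\ge2$ with $n^e\equiv1\pmod\ell$ for all $\ell\in T$.

Apply Section \ref{s:test} with $q=1$ and $G=G_1=\ZZ/n\times\ZZ/e$. Let the $g_i$ be the $(n-1)e$ elements with nonzero first coordinate.

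For $p\in S$, the element $(n/p,0)$ is one of the $g_i$ and has order $p$. So $M$ is Koszul in characteristic $p$ by Theorem \ref{test}(2). By Lemma \ref{crit}(4) it is Koszul in characteristic $0$.

Let $\ell\in T$. Take a field of characteristic $\ell$ containing a primitive $n$-th root of unity $\zeta$. For the character $\psi(j,k)=\zeta^j$ we have
\[\varepsilon(\psi)=\prod_{j=1}^{n-1}(1-\zeta^j)^e=n^e=1 .\]
By Theorem \ref{test}(1), $M$ is not Koszul in characteristic $\ell$.
\end{proof}

For example, $n=e=2$ gives a matroid on $66$ points that is Koszul over $\QQ$ and $\FF_2$ but not over $\FF_3$.

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{crit}(4) we may work over $\CC$. Let $\Gamma$ have vertices $1,\dots,q$, and let $c$ be twice its number of edges. Let $k$ be minimal with $2^{k-1}\ge c$. Put
\[G=(\ZZ/3)^q\times(\ZZ/2)^k .\]
Let $G_j=\ZZ/3\times(\ZZ/2)^k$ be the quotient that keeps only the $j$-th coordinate of $(\ZZ/3)^q$.

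Let $e_1,\dots,e_q$ be the standard basis of $(\ZZ/3)^q$. For each of the $c$ ordered pairs $(j,j')$ of adjacent vertices, take the element
\[g_{jj'}=(e_j-e_{j'},\ h_{jj'})\in G,\]
where the $h_{jj'}\in(\ZZ/2)^k$ are distinct and have first coordinate $1$. These elements and $0$ have distinct images in every $G_j$. Index them by $\ZZ/c$ in any order, and let $M_\Gamma$ be the resulting matroid.

The construction uses only the groups $G_j$, and $|G_j|\le12c$. So $M_\Gamma$ has $O(qc)$ points and can be computed in polynomial time.

Let $\omega$ be a primitive cube root of unity. A character $\psi$ of $G$ consists of a function $\nu\colon\{1,\dots,q\}\to\ZZ/3$ and a character $\sigma$ of $(\ZZ/2)^k$, with
\[\psi(g_{jj'})=\omega^{\nu(j)-\nu(j')}\sigma(h_{jj'}).\]
These values are sixth roots of unity. So each factor of $\varepsilon(\psi)$ has absolute value $0$, $1$, $\sqrt3$ or $2$. If $\nu(j)=\nu(j')$ for some edge, then the corresponding factor is $0$ or $2$. Thus
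\begin{equation}\label{col}
\text{if $\nu$ is not a proper colouring, then }\varepsilon(\psi)=0\text{ or }|\varepsilon(\psi)|\ge2 .
\end{equation}

If $\Gamma$ is not $3$-colourable, then \eqref{col} applies to every character. By Theorem \ref{test}(3) with $m=\infty$, the matroid $M_\Gamma$ is Koszul.

If $\nu$ is a proper $3$-colouring, let $\sigma$ be the sign of the first coordinate. The resulting character $\psi$ is a product $\psi_1\cdots\psi_q$ of characters of $G_1,\dots,G_q$, where $\psi_1$ carries $\sigma$. The two orientations of each edge together contribute $(1+\omega)(1+\omega^2)=1$ to $\varepsilon(\psi)$. So $\varepsilon(\psi)=1$, and $M_\Gamma$ is not Koszul by Theorem \ref{test}(1).

The last assertion of the theorem follows because $3$-colourability is NP-complete \cite{GJS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
We may assume $d\ge2$. Let $\Gamma$ consist of $2d+1$ disjoint edges. It is $3$-colourable, so $M_\Gamma$ is not Koszul over $\QQ$.

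Let $\psi$ be a product of at most $2d$ characters of the groups $G_j$. Its function $\nu$ is nonzero on at most $2d$ vertices, so it vanishes at both ends of some edge. By \eqref{col} and Theorem \ref{test}(3), $K(M_\Gamma)$ vanishes in degrees $\le2d$ over $\CC$, and hence over $\QQ$. Now apply Lemma \ref{crit}(2).
\end{proof}

\section{Concluding remarks}

\subsection*{Higher rank}
All four phenomena occur for connected matroids of every rank at least three. Take the parallel connection of $M$ at $\infty$ with a three-point line $L$. This raises the rank by one and multiplies $\chi_M$ by $t-2$.

The circuits of the parallel connection are those of $M$, the set $L$, and the sets $(C\cup L)\setminus\{\infty\}$ for circuits $C\ni\infty$ of $M$. Modulo $\eta_\infty$, the relations from circuits of the last kind follow from the others. So $\rOS$ is replaced by its graded tensor product with the Koszul algebra $\rOS(L)$. This preserves Koszulness, its failure, and the number of linear steps in the resolution.

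\subsection*{Torsion}
In Theorem \ref{B}, the series $H_U$ in characteristic $\ell\in T$ differs from the series in characteristic $0$. So the integral holonomy Lie algebra of $M$ has $\ell$-torsion for every $\ell\in T$. Torsion in these Lie algebras is among the issues raised in \cite{Su}.

\subsection*{Realizability}
The matroids of Section \ref{s:test} have three lines through $\infty$, and two points $s_0,s_1$ of the third line both project the subset $A$ of the first line onto the subset $B$ of the second. In a realization, send the third line to infinity. One projection followed by the inverse of the other is then a nontrivial translation of an affine line that preserves the finite set $A$. This is impossible in characteristic $0$. The same argument applies to the matroids of Theorem \ref{A} when $\alpha\ge\delta+2$, which holds whenever the roots are irrational.

We do not know whether a complex arrangement with Koszul Orlik--Solomon algebra must have integer exponents. By Theorem \ref{A}, a proof would have to use realizability. We also do not know whether Koszulness of Orlik--Solomon algebras is decidable.

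\begin{thebibliography}{GJS}

\bibitem[An]{An} D.~Anick, \emph{Non-commutative graded algebras and their Hilbert series}, J. Algebra 78 (1982).

\bibitem[ARS]{ARS} A.~Almousa, V.~Reiner, S.~Sundaram, \emph{Koszulity, supersolvability and Stirling representations}, arXiv:2404.10858.

\bibitem[BZ]{BZ} A.~Bj\"orner, G.~Ziegler, \emph{Broken circuit complexes: factorizations and generalizations}, J. Combin. Theory Ser. B 51 (1991).

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem[Br]{Br} T.~Brylawski, \emph{Modular constructions for combinatorial geometries}, Trans. Amer. Math. Soc. 203 (1975).

\bibitem[De]{De} P.~Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbf G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010).

\bibitem[FR]{FR} M.~Falk, R.~Randell, \emph{On the homotopy theory of arrangements, II}, Adv. Stud. Pure Math. 27 (2000).

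\bibitem[GJS]{GJS} M.~Garey, D.~Johnson, L.~Stockmeyer, \emph{Some simplified NP-complete graph problems}, Theoret. Comput. Sci. 1 (1976).

\bibitem[JP]{JP} M.~Jambu, S.~Papadima, \emph{Deformations of hypersolvable arrangements}, Topology Appl. 118 (2002).

\bibitem[Ko]{Ko} T.~Kohno, \emph{On the holonomy Lie algebra and the nilpotent completion of the fundamental group of the complement of hypersurfaces}, Nagoya Math. J. 92 (1983).

\bibitem[LLM]{LLM} T.~Le, C.~Lowen, J.~McCullough, \emph{Koszul Orlik--Solomon algebras from non-supersolvable arrangements}, arXiv:2609.03836.

\bibitem[Lu]{Lu} B.~Lutz, \emph{Koszulness and supersolvability for Dirichlet arrangements}, arXiv:1810.03518.

\bibitem[PY]{PY} S.~Papadima, S.~Yuzvinsky, \emph{On rational $K[\pi,1]$ spaces and Koszul algebras}, J. Pure Appl. Algebra 144 (1999).

\bibitem[Pe]{Pe} I.~Peeva, \emph{Hyperplane arrangements and linear strands in resolutions}, Trans. Amer. Math. Soc. 355 (2003).

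\bibitem[PP]{PP} A.~Polishchuk, L.~Positselski, \emph{Quadratic algebras}, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[Ro]{Ro} J.-E.~Roos, \emph{Commutative non-Koszul algebras having a linear resolution of arbitrarily high order. Applications to torsion in loop space homology}, C. R. Acad. Sci. Paris S\'er. I 316 (1993).

\bibitem[SS]{SS} H.~Schenck, A.~Suciu, \emph{Lower central series and free resolutions of hyperplane arrangements}, Trans. Amer. Math. Soc. 354 (2002).

\bibitem[SY]{SY} B.~Shelton, S.~Yuzvinsky, \emph{Koszul algebras from graphs and hyperplane arrangements}, J. London Math. Soc. 56 (1997).

\bibitem[St]{St} R.~Stanley, \emph{Supersolvable lattices}, Algebra Universalis 2 (1972).

\bibitem[Su]{Su} A.~Suciu, \emph{Resonance varieties and Lie algebras of matroids and hyperplane arrangements}, Bull. Math. Soc. Sci. Math. Roumanie 68 (2025); arXiv:2509.24060.

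\bibitem[Te]{Te} H.~Terao, \emph{Arrangements of hyperplanes and their freeness I}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).

\end{thebibliography}

\end{document}
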